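\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,times}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\boldsymbol{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Tmix}{\mathrm{T}_{\rm mix}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of rapid mixing for Diluted Spin-Glasses\\ with unbounded interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Glauber dynamics for the 2-spin model, the spin-glass with Gaussian couplings, on the sparse random graph $\G(n,d/n)$. A theorem of Efthymiou and Zampetakis states that for large $d$ the mixing time is typically $n^{1+O(1/\sqrt d)}$ at every inverse temperature $\beta\le\beta_c(d)$, where $\beta_c(d)\sim\frac1{2\sqrt d}$.

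We give a short proof for this whole range, simultaneously for all external fields. It needs neither stochastic localisation nor a block partition. A two-spin calculation gives a Poincar\'e inequality for the vertices with typical interactions. The remaining vertices are added back by bounding the angle between two conditional expectations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A {\em diluted spin-glass} is an Ising model in which both the graph and the couplings are random. Let $\G=\G(n,d/n)$ be the Erd\H{o}s--R\'enyi graph on $V=\{1,\dots,n\}$, with $d$ fixed, and attach an independent standard Gaussian $\gamma_e$ to each edge. For an inverse temperature $\beta>0$ and an external field $h\in\mathbb R^V$, the {\em 2-spin model} is the distribution on $\{\pm1\}^V$ given by
\begin{equation}\label{eq:gibbs}
\mu_{J,h}(\sigma)\propto\exp\big(\tfrac12\ip{\sigma}{J\sigma}+\ip{h}{\sigma}\big),
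\qquad\text{where}\qquad J_{uv}=\Ind\{u\sim v\}\cdot\beta\gamma_{\{u,v\}}\enspace.
\end{equation}
Note that we absorb $\beta$ into $J$. The largest degree and the largest coupling both diverge with $n$.

A step of {\em Glauber dynamics} resamples the spin of a uniformly random vertex, conditional on all the others. The mixing time $\Tmix$ is the number of steps after which, from every initial state, the total variation distance from $\mu_{J,h}$ is at most $1/(2e)$. Define $\beta_c=\beta_c(d)$ by
\[
d\cdot\E\big[\tanh^2(\beta_c\gamma)\big]=1/4,\qquad\gamma\sim\mathcal N(0,1)\enspace.
\]
We give a new proof of the main theorem of Efthymiou and Zampetakis \cite[Theorem 1.1]{EZ26}.

\begin{theorem}\label{thm:main}
There is $d_0$ such that for every $d\ge d_0$ and $0<\beta\le\beta_c(d)$, with probability $1-o(1)$ over $J$, Glauber dynamics on $\mu_{J,h}$ satisfies $\Tmix\le n^{1+3/\sqrt d}$ for all $h\in\mathbb R^V$.
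\end{theorem}

The inequalities $x^2-\frac23x^4\le\tanh^2x\le x^2$ give, for $d\ge4$,
\begin{equation}\label{eq:betac}
1/4\le d\beta_c^2\le 1/4+1/d\enspace.
\end{equation}
Thus $\beta_c$ is about twice the value $\frac1{4\sqrt d}$ quoted in the abstract of \cite{EZ26}. The estimate $\beta\|\mathrm C_t^2\|_2\le1$ in Section 6 of that paper appears to need the smaller value. We prove the theorem as it is stated, up to and including $\beta_c$.

\subsubsection*{Related Work:}
Path coupling gives rapid mixing of the 2-spin model for $\beta=O(1/d)$ \cite{EZ24}. For $\pm1$ couplings, Liu, Mohanty, Rajaraman and Wu \cite{LMRW} reach $\beta\approx0.17/\sqrt d$. They split $\G$ into a bulk and a near-forest, and remove the bulk by stochastic localisation. The proof in \cite{EZ26} develops this scheme for Gaussian couplings. For recent results on antiferromagnetic systems on $\G(n,d/n)$, see Schiller \cite{Schiller}.

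In its analytic part our proof is closest to two papers on the Sherrington--Kirkpatrick model, where $\beta_c$ corresponds to $\beta=1/2$. Wang \cite{Wang} proves optimal mixing for $\beta<1/2$ and every field. Boban, Li and Oveis Gharan \cite{BLO} prove a spectral gap slightly beyond $1/2$ at zero field. Both use the Bochner method (see also \cite{BCDP,GJMPPS}), and both work with uniformly small couplings.

\subsubsection*{Buffers without Block Partitions:}
Surrounding the atypical vertices of $\G$ by a buffer goes back to Dyer, Flaxman, Frieze and Vigoda \cite{DFFV}, and measuring a vertex by its squared interactions is an idea we take from \cite{EZ26}. In that paper the buffered blocks form a partition with carefully controlled boundaries. Its construction and analysis take two auxiliary decompositions, branching-process tail bounds, an unfolding of the unicyclic blocks into trees, and two localisation schemes. Here the buffer {\em overlaps} the set of typical vertices, its definition takes two lines, and none of these steps is needed.

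Apart from textbook facts, we use one result without proof. It is the bound of Benaych-Georges, Bordenave and Knowles \cite{BBK} on the spectral radius of a random non-backtracking matrix. A bound of the same kind is an input to \cite{EZ26}.

\subsection*{Notation}
Throughout, $d$ is a large constant, $n$ is large in terms of $d$, and $0<\beta\le\beta_c$. The constants in $O(\cdot)$ are absolute, and ``w.h.p.'' means with probability $1-o(1)$ over $J$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm or the $L^2(\mu)$ norm, and $M_W$, $M_{W,W'}$ for submatrices. A vertex set is {\em connected} if it induces a connected subgraph. For $U\subseteq V$ and $\sigma\sim\mu$ we let
\[
\Var_Uf=\E\big[\Var(f\mid\sigma_{V\setminus U})\big],\qquad \Ent_Uf=\E\big[\Ent(f\mid\sigma_{V\setminus U})\big]\enspace,
\]
where $\Ent f=\E[f\log f]-\E f\log\E f$. We abbreviate $U=\{u\}$ to $u$. The covariance matrix of $\sigma$ is $\Cov(\mu)$, and its diagonal part is $\diag\Cov(\mu)$.

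\section{Approach}

By standard entropy arguments, it is enough to bound the correlation matrix of $\mu_{J,h}$ by $O(d^{-2/3}\log n)$ for all $h$. To do so we split $V$ into a set $S$ of {\em light} vertices, whose couplings are small with squares summing to about $1/4$ or less, and a rare set $H$ of {\em heavy} vertices.

\subsection*{Contribution 1: A Poincar\'e Inequality at Norm One}
If $\|J_S\|$ were bounded away from $1$, Wang's criterion \cite{Wang} would give a Poincar\'e inequality on $S$. At $\beta_c$ we only know that $\|J_S\|\le1+o_d(1)$, so we need a small gain. As in \cite{BLO}, we gain if the gradient of the test function lies on spins with biased conditional marginals, or on a set that spans little interaction. With an arbitrary field, however, all the marginals can be unbiased at a given configuration. We therefore keep a positive second-derivative term in the two-spin calculation. It prevents the gradient from concentrating on such configurations.

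\subsection*{Contribution 2: Overlapping Blocks}
We enclose $H$ in a buffer $\Lambda$ and prove that $\Var f\le2(\Var_Sf+\Var_\Lambda f)$. This amounts to showing that $\sigma_H$ and $\sigma_{V\setminus\Lambda}$ are weakly correlated. The Poincar\'e inequality on $S$ reduces this to a norm bound for a matrix of path weights in the buffer.

\subsection*{Contribution 3: One Estimate for the Heavy Vertices}
The only probabilistic fact we use about $H$ is that it carries little weight in every connected set. A deterministic Hardy-type inequality on trees converts this fact into all the norm bounds for the buffer.

\section{Rapid Mixing using Spectral Independence}\label{sec:mixing}

Most of the paper is devoted to the following spectral independence bound.

\begin{theorem}\label{thm:cov}
Let $L=200\,d^{-2/3}\log n$. W.h.p.,
\begin{equation}\label{eq:SI}
\Cov(\mu_{J,h})\preceq L\cdot\diag\Cov(\mu_{J,h})\qquad\text{for all }h\in\mathbb R^V\enspace.
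\end{equation}
\end{theorem}

We prove it in Section \ref{sec:cov}. To deduce Theorem \ref{thm:main} we use the shattering argument of Chen, Liu and Vigoda \cite{CLV}, which was adapted to $\G(n,d/n)$ in \cite{BGGS}. The next two facts are known, and Appendix \ref{app} contains their proofs.

\begin{fact}[cf.\ \cite{AJKPV,CFYZ}]\label{fact:block}
Assume \eqref{eq:SI}, and let $U$ be a uniformly random subset of $V$ of size $\ell\ge2L$. Then $\Ent f\le(n/\ell)^{2L}\,\E_U[\Ent_Uf]$ for every field and every $f>0$.
\end{fact}

\begin{fact}\label{fact:mix}
Let $A\ge1$. If $\sum_e|J_e|\le n^2$ and $\Ent f\le A\sum_u\Ent_uf$ for all $f>0$, then $\Tmix=O(An\log n)$.
\end{fact}

Let $J(W)$ be the sum of $|J_e|$ over the edges inside $W$. The following first-moment bound is proved in Section \ref{sec:remaining}.

\begin{lemma}\label{lem:shatter}
W.h.p., $\sum_Wd^{-2|W|}\exp(2\sqrt d\,J(W))\le n^2$, where $W$ ranges over the connected sets of size at most $n/d^2$.
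\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be a uniformly random set of size $\ell=\lfloor n/d^2\rfloor$. Given $\sigma_{V\setminus U}$, the components $W$ of $\G[U]$ are independent. The law of $\sigma_W$ has a density with respect to a product measure, and this density varies by a factor of at most $e^{2J(W)}$. Tensorisation of entropy and the Holley--Stroock comparison \cite{HS} give
\[
\Ent_Uf\le\sum\nolimits_W\Ent_Wf\le\sum\nolimits_{u\in U}e^{2J(W_u)}\Ent_uf\enspace,
\]
where $W_u$ is the component of $u$. We have $\Pr[W_u=W]\le\Pr[W\subseteq U]\le d^{-2|W|}$. So Jensen's inequality and Lemma \ref{lem:shatter} give $\E_U[\Ind\{u\in U\}e^{2J(W_u)}]\le n^{2/\sqrt d}$ for every $u$. Moreover $(n/\ell)^{2L}\le n^{1/(2\sqrt d)}$ for large $d$. By Theorem \ref{thm:cov} and Fact \ref{fact:block},
\[
\Ent f\le n^{5/(2\sqrt d)}\sum\nolimits_u\Ent_uf\enspace.
\]
Markov's inequality gives $\sum_e|J_e|\le n^2$ w.h.p., and Fact \ref{fact:mix} completes the proof.
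\end{proof}

\section{Vertex Weights \& the Buffer in $\G(n,d/n)$}\label{sec:weights}

We fix the parameters
\[
\delta=(\log d)^{-6},\qquad R=d^{1/3},\qquad k_0=\log n/(\log d)^2\enspace.
\]
The {\em weight} of a vertex $u$ is
\[
\Theta(u)=\sum\nolimits_{v\sim u}\phi(J_{uv}),\qquad\text{where}\qquad
\phi(x)=\begin{cases}x^2+\delta/d&\text{if }|x|\le\delta,\\ 1&\text{otherwise.}\end{cases}
\]
We call $u$ {\em light} if $\Theta(u)\le1/4+3\delta$, and {\em heavy} otherwise. Let $S$ be the set of light vertices and $H=V\setminus S$. Every $u\in S$ satisfies
\begin{equation}\label{eq:light}
\max\nolimits_v|J_{uv}|\le\delta,\qquad\sum\nolimits_vJ_{uv}^2\le1/4+3\delta\le0.3,\qquad\deg(u)\le d/\delta\enspace.
\end{equation}
For $W\subseteq V$, let $\Theta_H(W)=\sum_{u\in W\cap H}\Theta(u)$.

\begin{definition}[Buffer]
A connected set $W$ is {\em dense} if $\Theta_H(W)\ge|W|/R$. The {\em buffer} $\Lambda$ is the union of all dense sets.
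\end{definition}

A single heavy vertex is a dense set, so $H\subseteq\Lambda$. Let $\Lambda^c=V\setminus\Lambda$, and let $\G_\Lambda$ be the graph on $V$ formed by the edges of $\G$ with at least one endpoint in $\Lambda$. Its {\em path matrix} is
\begin{equation}\label{eq:Gamma}
\Gamma(u,v)=\sum\nolimits_{P}\prod\nolimits_{e\in P}\tanh|J_e|\enspace,
\end{equation}
where $P$ ranges over the self-avoiding paths from $u$ to $v$ in $\G_\Lambda$. In particular $\Gamma(u,u)=1$.

In Section \ref{sec:remaining} we obtain the following lemma by two union bounds.

\begin{lemma}\label{lem:typical}
W.h.p.\ both of the following hold.
\begin{enumerate}[(a)]
\item Every set of $k\le k_0$ vertices spans at most $k$ edges.
\item Every connected set $W$ satisfies $\Theta_H(W)\le(|W|+\log n)/R^2$.
\end{enumerate}
\end{lemma}

\section{The bound on the Covariance Matrix - Proof of Theorem \ref{thm:cov}}\label{sec:cov}

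We combine four results, which are proved in Sections \ref{sec:spectral}--\ref{sec:glue}. Only the first involves the randomness of $J$. Call a set $U$ {\em $\eta$-thin} if $\sum_{j\in U}J_{ij}^2\le\eta$ for all $i\in U$.

\begin{theorem}\label{thm:spectral}
Let $\eta=(\log d)^{-5}$. W.h.p.,
\begin{enumerate}[(a)]
\item $\|J_S\|\le1+O(\delta)$,
\item $\ip{g}{Jg}\le\frac12|g|^2$ for every vector $g$ supported on an $\eta$-thin subset of $S$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:poincare}
There is an absolute constant $c\in(0,1)$ with the following property. Let $0<\eta\le1$ and $0<\varepsilon\le c\eta$. Let $J$ be a symmetric matrix supported on the edges of a graph in which every vertex lies in at most one triangle. Suppose that
\begin{enumerate}[(i)]
\item $|J_{ij}|\le\varepsilon$ and $\sum_kJ_{ik}^2\le0.3$ for all $i,j$,
\item $\|J\|\le1+\varepsilon$,
\item $\ip{g}{Jg}\le\frac12|g|^2$ for every $g$ supported on an $\eta$-thin set.
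\end{enumerate}
Then, for every $h$ and $f$, the measure $\mu_{J,h}$ satisfies $\Var f\le(c\eta)^{-1}\sum_i\Var_if$.
\end{theorem}

\begin{theorem}\label{thm:paths}
If the conclusions of Lemma \ref{lem:typical} hold, then
\[
\|\Gamma\|\le60\,(1+R^{-2}\log n)\qquad\text{and}\qquad\|\Gamma_{H,\Lambda^c}\|\le60/\sqrt R\enspace.
\]
\end{theorem}

\begin{theorem}\label{thm:glue}
Let $K\ge1$. Suppose that $\mu=\mu_{J,h}$ satisfies $\Var_Sf\le K\sum_{u\in S}\Var_uf$ for all $f$, and that $K\|\Gamma_{H,\Lambda^c}\|^2\le10^{-4}$. Then $\Cov(\mu)\preceq2(K+\|\Gamma\|)\diag\Cov(\mu)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
Assume the conclusions of Lemma \ref{lem:typical} and Theorem \ref{thm:spectral}, and fix any $h$. By Lemma \ref{lem:typical}(a), no vertex lies in two triangles. Given $\sigma_H$, the spins in $S$ form an Ising model with interaction matrix $J_S$. By \eqref{eq:light}, Theorem \ref{thm:poincare} applies to it with $\eta=(\log d)^{-5}$ and $\varepsilon=O((\log d)^{-6})$. Averaging over $\sigma_H$ gives the first hypothesis of Theorem \ref{thm:glue}, with $K=(\log d)^5/c$. Theorem \ref{thm:paths} gives the second hypothesis, and it also shows that $2(K+\|\Gamma\|)\le L$.
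\end{proof}

\section{Proof of Theorem \ref{thm:spectral}}\label{sec:spectral}

\subsection{Proof of part (a)}
As in \cite{LMRW,EZ26}, we use the non-backtracking matrix $B_X$ of a symmetric matrix $X$. It acts on vectors indexed by ordered pairs, by $(B_Xz)_{ij}=\sum_{l\ne i}X_{jl}z_{jl}$. Let $\rho$ denote the spectral radius.

\begin{theorem}[{\cite[Theorem 2.5]{BBK}}]\label{thm:BBK}
There are absolute constants $C_1,c_1>0$ such that the following holds. Let $X$ be a random symmetric $n\times n$ matrix whose entries on and above the diagonal are independent and centred. Suppose that $\E X_{ij}^2\le1/n$ and $|X_{ij}|\le1/q$, where $1\le q\le n^{1/10}$. Then $\Pr[\rho(B_X)\ge1+t]\le C_1n^{3-c_1q\log(1+t)}$ for all $t\ge0$.
\end{theorem}

Let $J'_{ij}=J_{ij}\Ind\{|J_{ij}|\le\delta\}$. By \eqref{eq:betac}, the theorem applies to $X=J'/\sqrt{1/4+1/d}$ with $q=1/(2\delta)$. Take $t$ to be a large constant multiple of $\delta$. Then w.h.p.\ $\rho(B_{J'})<1/s_0$, for some $s_0\le2$ with $s_0=2-O(\delta)$.

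The rest is the Ihara--Bass argument, see \cite{FM} or \cite[Lemma 4.1]{BBK}. For real $|s|\le s_0$ put $a=sJ'$, and define a symmetric matrix $M_s$ by
\[
(M_sy)_j=y_j-\sum\nolimits_la_{jl}z_{jl},\qquad\text{where}\qquad z_{jl}=\frac{y_l-a_{jl}y_j}{1-a_{jl}^2}\enspace.
\]
If $M_sy=0$, then $(B_az)_{ij}=y_j-a_{ij}z_{ji}=z_{ij}$. Since $\rho(B_a)<1$, this forces $z=0$ and hence $y=0$. So $M_s$ is non-singular for all $|s|\le s_0$. As $M_0=I$, it is positive definite by continuity.

Let $y$ be supported on $S$. In $\ip{y}{M_sy}\ge0$ use $\frac a{1-a^2}=a+\frac{a^3}{1-a^2}$ and $2|y_jy_l|\le y_j^2+y_l^2$. With \eqref{eq:light} this gives
\[
s\ip{y}{Jy}\le\sum_jy_j^2\Big(1+\sum_l\frac{a_{jl}^2}{1-|a_{jl}|}\Big)\le(2+O(\delta))\,|y|^2\enspace.
\]
Taking $s=\pm s_0$ proves (a). \hfill$\Box$

\subsection{Proof of part (b)}
We follow the method of Bilu and Linial \cite{BL}. Condition on $\G$ and on all $|J_e|$, and assume Lemma \ref{lem:typical}(a). This determines $S$ and its thin subsets, while the signs of the $J_e$ remain independent and uniform. Let $\alpha=1/(4\log(4d))$. We first show that w.h.p.
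\begin{equation}\label{eq:signs}
\ip{x}{Jy}\le\alpha|x||y|
\end{equation}
for all $x,y\in\{0,\pm1\}^S$ such that the union $W$ of their supports is $\eta$-thin. By Cauchy--Schwarz over the components of $W$, we may assume that $W$ is connected. Let $k=|W|$.

If $k\le k_0$, then $W$ spans at most one cycle, so its edges can be oriented with out-degrees at most one. This writes $J_W=Z+Z^{\mathsf T}$, where $Z$ has at most one non-zero entry in each row. The matrix $Z^{\mathsf T}Z$ is diagonal with entries at most $\eta$. Hence $\|J_W\|\le2\sqrt\eta\le\alpha$.

Now let $k>k_0$. The quantity $\ip{x}{Jy}$ is a linear combination of the random signs, and the squares of its coefficients sum to at most $2\eta\min\{|x|^2,|y|^2\}$. Since $\max\{|x|^2,|y|^2\}\ge k/2$, Hoeffding's inequality shows that \eqref{eq:signs} fails with probability at most $\exp(-\alpha^2k/(8\eta))=\exp(-\Omega(k\log^3d))$. Degrees in $S$ are at most $d^2$, and $W$ is the range of a walk of length $2k-2$. So there are at most $n(9d^4)^k\le\exp(2k\log^2d)$ pairs $(x,y)$, and a union bound proves \eqref{eq:signs}.

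For $g$ as in (b), write $g=\int_0^\infty x_s\,ds$ with $x_s(i)=\mathrm{sgn}(g_i)\Ind\{|g_i|>s\}$. Then $\int_0^\infty2s|x_s|^2ds=|g|^2$. Let $s<t$. If $s\le t/(4d)$, we use $\ip{x_s}{Jx_t}\le d|x_t|^2$, which holds because $\sum_v|J_{uv}|\le d$ for $u\in S$. Otherwise we use $2\ip{x_s}{Jx_t}\le\alpha(\frac st|x_s|^2+\frac ts|x_t|^2)$, which follows from \eqref{eq:signs}. Integrating,
\[
\ip{g}{Jg}=2\iint_{s<t}\ip{x_s}{Jx_t}\,ds\,dt\le\big(\tfrac14+\alpha\log(4d)\big)|g|^2=\tfrac12|g|^2\enspace.
\]
This proves (b). \hfill$\Box$

\section{The Poincar\'e Inequality - Proof of Theorem \ref{thm:poincare}}\label{sec:poincare}

Let $\partial_if=\frac12(f|_{\sigma_i=1}-f|_{\sigma_i=-1})$, and define the following functions of $\sigma$:
\[
m_i=\tanh\Big(h_i+\sum\nolimits_jJ_{ij}\sigma_j\Big),\qquad v_i=1-m_i^2,\qquad g_i=v_i\,\partial_if,\qquad s_i=\sum\nolimits_jJ_{ij}^2v_j\enspace.
\]
Here $m_i$ and $v_i$ are the mean and the variance of $\sigma_i$ given the other spins. The operator $D_if=f-\E[f\mid\sigma_{-i}]=(\sigma_i-m_i)\partial_if$ is an orthogonal projection, and $\Var_if=\|D_if\|^2=\E[g_i^2/v_i]$. For $i\ne j$ let $Q_{ij}=\E[v_j(\partial_jg_i)^2]$. We will repeatedly use
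\begin{equation}\label{eq:logv}
\tfrac{d}{dx}\log(1-\tanh^2x)=-2\tanh x\enspace.
\end{equation}
In particular, shifting a field by $O(\varepsilon)$ changes the corresponding variance by a factor $1+O(\varepsilon)$.

Without the terms $Q_{ij}$, the first lemma below is essentially Wang's two-spin estimate \cite{Wang}. The second lemma shows what these terms gain.

\begin{lemma}\label{lem:twospin}
There is an absolute constant $c_0>0$ such that for all $i\ne j$,
\[
\ip{D_if}{D_jf}\ge-J_{ij}\E[g_ig_j]+T_{ij}+T_{ji},\qquad
T_{ij}=c_0Q_{ij}-\tfrac32J_{ij}^2\,\E[m_i^2g_i^2]-O(|J_{ij}|^3)\,\E[g_i^2]\enspace.
\]
\end{lemma}

\begin{lemma}\label{lem:gain}
For all $i$ we have $\E[s_ig_i^2]\le12\,\E[m_i^2g_i^2]+18\sum_{j\ne i}Q_{ij}+\varepsilon^2\,\E[g_i^2]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
Let $\mathcal L=\sum_iD_i$ and $g=(g_i)_i$. Consider the non-negative quantities
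\[
N=\E|g|^2,\qquad M=\sum_i\E\Big[\frac{m_i^2g_i^2}{v_i}\Big],\qquad Q=\sum_{i\ne j}Q_{ij},\qquad X=\E\big[(1+\varepsilon)|g|^2-\ip{g}{Jg}\big]\enspace.
\]
We have $\ip{f}{\mathcal Lf}=\sum_i\|D_if\|^2=N+M$. Sum Lemma \ref{lem:twospin} over ordered pairs. By (i), the terms containing $m_i^2g_i^2$ cost at most $0.9M$, so
\begin{equation}\label{eq:bochner}
\|\mathcal Lf\|^2\ge X+M/10+2c_0Q-O(\varepsilon)N\enspace.
\end{equation}

Next we bound $N$. At each configuration let $U=\{i:m_i^2+s_i\le\eta/2\}$. Since $v_j\ge1/2$ on $U$, this set is $\eta$-thin. Let $g_U$ be the restriction of $g$ to $U$, extended by zero. By (iii) and $\|J\|\le2$,
\[
\ip{g}{Jg}\le\tfrac12|g|^2+4|g||g-g_U|\le\tfrac34|g|^2+16|g-g_U|^2\le\tfrac34|g|^2+\frac{32}\eta\sum\nolimits_i(m_i^2+s_i)g_i^2\enspace.
\]
Taking expectations and using Lemma \ref{lem:gain}, we get $N/4\le X+\frac{32}\eta(13M+18Q+\varepsilon^2N)$. Together with \eqref{eq:bochner}, this gives
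\[
\eta\,(N+M)=O(X+M+Q+\varepsilon N)=O\big(\|\mathcal Lf\|^2+\varepsilon N\big)\enspace.
\]
If $c$ is small, the term $\varepsilon N$ is absorbed on the left, and $\|\mathcal Lf\|^2\ge c\eta\ip{f}{\mathcal Lf}$. So every non-zero eigenvalue of $\mathcal L$ is at least $c\eta$. The kernel of $\mathcal L$ consists of the constants, and the theorem follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:twospin}}
It suffices to prove the inequality conditionally on all spins other than $x=\sigma_i$ and $y=\sigma_j$. Write $t=J_{ij}$. The law of $(x,y)$ has the form $\mu(x,y)=Z^{-1}e^{txy+ax+by}$, with marginals $\mu_i(x)$ and $\mu_j(y)$. Now $g_i$ depends only on $y$, $g_j$ depends only on $x$, and $\partial_i\partial_jf$ is a constant. Since $D_if=xg_i(y)/(2\mu(x\mid y))$, we have
\[
\ip{D_if}{D_jf}=\tfrac14\sum\nolimits_{x,y}xy\,r(x,y)\cdot\mu_i(x)g_j(x)\cdot\mu_j(y)g_i(y),\qquad\text{where } r=1/\mu\enspace.
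\]
View $r$ as a $2\times2$ matrix with row sums $r_1(x)$, column sums $r_2(y)$ and total sum $\Sigma$. Every such matrix satisfies $\Sigma\,r(x,y)=r_1(x)r_2(y)+xy\det r$. Also, $r_1(x)\mu_i(x)v_j(x)=r_2(y)\mu_j(y)v_i(y)=4$. Substituting, we obtain the identity
\begin{equation}\label{eq:identity}
\ip{D_if}{D_jf}=\kappa\,(\partial_i\partial_jf)^2-\theta\,\E[g_i]\,\E[g_j],\qquad\text{where}\quad\kappa=\frac{16}\Sigma,\quad\theta=-\frac{\det r}{4\Sigma}\enspace.
\end{equation}
Let $\tau=\tanh t\tanh a\tanh b$. Then $Z=4(1+\tau)\cosh t\cosh a\cosh b$, $\Sigma=Z^2\frac{1-\tau}{1+\tau}$ and $\det r=-2Z^2\sinh2t$. Hence, at every $(x,y)$,
\[
\kappa\ge\tfrac12v_iv_j\qquad\text{and}\qquad\theta=\frac{\sinh2t}2\cdot\frac{1+\tau}{1-\tau}=t+2t^2m_im_j+O(|t|^3)\enspace.
\]

Consider the first term of \eqref{eq:identity}. The product rule and \eqref{eq:logv} give
\[
|\partial_jg_i|\le v_i(-y)\,|\partial_i\partial_jf|+\tfrac12\Big|1-\frac{v_i(-y)}{v_i(y)}\Big||g_i(y)|=O\big(v_i|\partial_i\partial_jf|+|tm_ig_i|+t^2|g_i|\big)\enspace.
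\]
Square this, multiply by $v_j$ and take expectations. For a suitable absolute $c_0>0$ we get
\[
\tfrac12\kappa(\partial_i\partial_jf)^2\ge2c_0Q_{ij}-\tfrac12t^2\E[m_i^2g_i^2]-t^4\E[g_i^2]\enspace,
\]
and the same holds with $i$ and $j$ exchanged.

For the second term, note that $\E y$ lies between the two values of $m_j$. So $\Var y\le2v_j$ and $\Var g_i=(\partial_jg_i)^2\Var y\le2Q_{ij}$. Thus $|\Cov(g_i,g_j)|\le Q_{ij}+Q_{ji}$. Since $|\theta|\le c_0$ for small $c$,
\[
\theta\,\E[g_i]\E[g_j]\le t\,\E[g_ig_j]+t^2\E[m_i^2g_i^2+m_j^2g_j^2]+O(|t|^3)\,\E[g_i^2+g_j^2]+c_0(Q_{ij}+Q_{ji})\enspace.
\]
Inserting these bounds into \eqref{eq:identity} proves the lemma. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:gain}}
Since $i$ lies in at most one triangle, there is an independent set $I$ consisting of all but at most one of its neighbours. Condition on the spins outside $I$; expectations below are conditional. The spins in $I$ are now independent, and their variances $v_j$ are constants. Let $s=\sum_{j\in I}J_{ij}^2v_j$, so that $s_i-\varepsilon^2\le s\le1$. Let $z=\E[m_i^2]$.

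We have $\partial_jm_i=(1+O(\varepsilon))J_{ij}v_i$. Bessel's inequality for the orthonormal functions $(\sigma_j-m_j)/\sqrt{v_j}$, $j\in I$, gives
\[
z\ge\Var m_i\ge\sum\nolimits_{j\in I}v_j\,(\E\,\partial_jm_i)^2\ge\tfrac s4(1-z)^2\ge\tfrac s4-\tfrac z2\enspace.
\]
Hence $s\le6z$. Next, $|m_i\E g_i|\le|m_ig_i|+|g_i-\E g_i|$, and therefore
\[
z\,\E[g_i^2]=\E\big[(m_i\E g_i)^2\big]+z\Var g_i\le2\,\E[m_i^2g_i^2]+3\Var g_i\enspace.
\]
Finally, the Efron--Stein inequality gives $\Var g_i\le\sum_{j\in I}\E[v_j(\partial_jg_i)^2]$. Combine these bounds and average over the conditioning. \hfill$\Box$

\section{Bounds for the Path Matrix - Proof of Theorem \ref{thm:paths}}\label{sec:paths}

Let $\widetilde\Gamma\ge\Gamma$ be defined as in \eqref{eq:Gamma}, but with the larger edge weights $t_e=\min\{1,\,1.1\tanh|J_e|\}$. Let
\[
\chi(u)=1+\min\big\{\dist(u,\Lambda^c)/R,\ R^{-2}\log n\big\}\qquad\text{and}\qquad\Delta=\diag\big(\chi(u)^{-1/2}\big)\enspace,
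\]
where distances are in $\G$. The function $\chi$ changes by at most $1/R$ along an edge. Moreover,
\begin{equation}\label{eq:chi}
\Theta_H(W)\le|W|/R+\chi(u)\qquad\text{for every connected }W\text{ and every }u\in W\enspace.
\end{equation}
Indeed, if the minimum is attained by the first term, add to $W$ a shortest path from $u$ to $\Lambda^c$; the resulting set is not dense. Otherwise use Lemma \ref{lem:typical}(b).

\begin{lemma}\label{lem:unicyclic}
Every component of $\G_\Lambda$ is a tree or a unicyclic graph.
\end{lemma}

\begin{lemma}\label{lem:hardy}
We have $\|\Delta\widetilde\Gamma\Delta\|\le60$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:paths}]
The norm of a non-negative matrix is monotone in its entries. So Lemma \ref{lem:hardy} gives $\|\Gamma\|\le60\max_u\chi(u)$, which is the first bound.

For the second, consider a path with $k$ vertices from $j\in\Lambda^c$ to $u\in H$. Its vertex set is not dense, so it has fewer than $4k/R$ heavy vertices. Hence $k>R/4$, and at least $k/2$ of its vertices are light. Each light vertex is followed by an edge with $t_e=1.1\tanh|J_e|$. The weight of the path in $\Gamma$ is therefore at most $1.1^{-k/2}\le1/(2k)$ times its weight in $\widetilde\Gamma$. Since $R<4k$, $\chi(u)\le k$ and $\chi(j)=1$, we get $\Gamma(u,j)\le R^{-1/2}(\Delta\widetilde\Gamma\Delta)(u,j)$. Now apply Lemma \ref{lem:hardy}.
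\end{proof}

\subsection{Proof of Lemma \ref{lem:unicyclic}}
Let $u\ne u'$ lie in the same component. Every edge of $\G_\Lambda$ meets $\Lambda$, so there are dense sets $W_1,\dots,W_m$ with $\dist(u,W_1)\le1$, $\dist(W_a,W_{a+1})\le2$ and $\dist(W_m,u')\le1$. Choose $m$ minimal. Then sets with non-consecutive indices are disjoint, so each vertex lies in at most two of them. Adding at most $m+1$ vertices to their union gives a set $W$ that contains $u,u'$ and is connected in $\G_\Lambda$. By Lemma \ref{lem:typical}(b),
\[
|W|\le3\sum\nolimits_a|W_a|\le3R\sum\nolimits_a\Theta_H(W_a)\le6R\,\Theta_H(W)\le6(|W|+\log n)/R\enspace.
\]
So every shortest path in $\G_\Lambda$ has at most $12R^{-1}\log n$ vertices.

Suppose that a component has two edges outside a breadth-first tree. The tree paths from their endpoints to the root contain at most $48R^{-1}\log n\le k_0$ vertices, and span more edges than vertices. This contradicts Lemma \ref{lem:typical}(a). \hfill$\Box$

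\subsection{Proof of Lemma \ref{lem:hardy}}
We may work in one component of $\G_\Lambda$. Fix a rooted spanning tree. Let $p(u)$ be the parent of $u$, and let $t_u=t_{\{u,p(u)\}}$. Define a linear map $z=A\xi$ by
\[
z_{\rm root}=\xi_{\rm root},\qquad z_u=t_uz_{p(u)}+\sqrt{1-t_u^2}\;\xi_u\enspace.
\]
If $\xi$ is a standard Gaussian vector, then $z$ is a Markov chain on the tree with unit variances. So $(AA^{\mathsf T})(u,v)$ is the product of the $t_e$ along the tree path from $u$ to $v$, and the rows of $A$ are unit vectors.

By Lemma \ref{lem:unicyclic} there is at most one further edge. If there is none, then $\widetilde\Gamma=AA^{\mathsf T}$. Otherwise let $a,b$ be the rows of $A$ indexed by its endpoints. A path through this edge consists of the edge and two tree paths, so $\widetilde\Gamma\le A(I+ab^{\mathsf T}+ba^{\mathsf T})A^{\mathsf T}$ entrywise. In both cases $\|\Delta\widetilde\Gamma\Delta\|\le3\|\Delta A\|^2$.

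Fix $\xi$, and let $y_u=z_u^2/\chi(u)$ and $Y=\sum_uy_u$. It remains to show that $Y\le20|\xi|^2$. We have $z_u^2\le2t_u^2z_{p(u)}^2+2\xi_u^2$ and $t_e^2\le1.21\,\phi(J_e)$. For large $R$ this gives $y_u\le2.5\,\phi(J_{u,p(u)})\,y_{p(u)}+2\xi_u^2$. Summing over $u$, and using $\Theta\le0.3$ on $S$,
\begin{equation}\label{eq:Y}
Y\le\tfrac34Y+2.5\sum\nolimits_{u\in H}\Theta(u)y_u+2|\xi|^2\enspace.
\end{equation}

Set $y_{p({\rm root})}=0$. For $s>0$, the top vertex $u$ of each component of $\{y>s\}$ in the tree satisfies $y_{p(u)}\le s<y_u$. Apply \eqref{eq:chi} to each component and its top vertex, and integrate over $s$:
\[
\sum\nolimits_{u\in H}\Theta(u)y_u\le Y/R+\sum\nolimits_u\chi(u)\,(y_u-y_{p(u)})_+\enspace.
\]
By Cauchy--Schwarz, $z_u^2\le z_{p(u)}^2+\xi_u^2$. Since $\chi(p(u))\le\chi(u)+1/R$, it follows that $\chi(u)(y_u-y_{p(u)})_+\le\xi_u^2+y_u/R$, and this also holds at the root. So $\sum_{u\in H}\Theta(u)y_u\le2Y/R+|\xi|^2$. Now \eqref{eq:Y} gives $(1/4-5/R)\,Y\le4.5|\xi|^2$, and hence $Y\le20|\xi|^2$. \hfill$\Box$

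\section{Overlapping Blocks - Proof of Theorem \ref{thm:glue}}\label{sec:glue}

We use a standard consequence of Weitz's self-avoiding walk construction \cite{Weitz}. Appendix \ref{app} gives a direct proof.

\begin{fact}\label{fact:saw}
Consider an Ising model with couplings $J_e$ and any field, on a subgraph of $\G_\Lambda$. For any two of its vertices $u,v$:
\begin{enumerate}[(a)]
\item $|\Cov(\sigma_u,\sigma_v)|\le\Gamma(u,v)\sqrt{\Var\sigma_u\Var\sigma_v}$;
\item if $\Gamma(u,v)\le0.01$, then flipping $\sigma_u$ multiplies each of the probabilities $\Pr[\sigma_v=\pm1\mid\sigma_u]$ by a factor within $5\Gamma(u,v)$ of $1$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:contract}
Under the hypotheses of Theorem \ref{thm:glue}, let $\varphi$ be a function of $\sigma_H$, and let $\psi=\E[\varphi\mid\sigma_{\Lambda^c}]$. Then $\Var_S\psi\le\frac14\Var_\Lambda\varphi$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:glue}]
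On the space of mean-zero functions, consider the orthogonal projections $P=\E[\,\cdot\mid\sigma_H]$ and $P'=\E[\,\cdot\mid\sigma_{\Lambda^c}]$. Let $\lambda=\|PP'\|^2$, the top eigenvalue of $PP'P$. We have $\lambda<1$, since $\mu$ has full support and $H\cap\Lambda^c=\emptyset$.

If $\lambda>0$, let $\varphi=P\varphi$ be a corresponding unit eigenfunction, and let $\psi=P'\varphi$. Then $\|\psi\|^2=\lambda$ and $P\psi=\lambda\varphi$. Thus Lemma \ref{lem:contract} reads $\lambda-\lambda^2\le\frac14(1-\lambda)$, which means that $\lambda\le1/4$.

Any two orthogonal projections satisfy $\|P+P'\|\le1+\|PP'\|$. So for mean-zero $f$, and hence for all $f$,
\[
\Var_Sf+\Var_\Lambda f=\ip{f}{(2I-P-P')f}\ge\tfrac12\Var f\enspace.
\]
Take $f=\ip{a}{\sigma}$. Conditioning reduces variance on average, so the hypothesis gives $\Var_Sf\le K\sum_ua_u^2\Var\sigma_u$. Likewise, Fact \ref{fact:saw}(a), applied conditionally on $\sigma_{\Lambda^c}$, gives $\Var_\Lambda f\le\|\Gamma\|\sum_ua_u^2\Var\sigma_u$. The theorem follows.
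\end{proof}

\subsection{Proof of Lemma \ref{lem:contract}}
Fix a configuration $\omega$ on $\Lambda^c$, and let $\nu$ be the law of $\sigma_H$ given $\omega$. For $j\in\Lambda^c$, let $r_j\nu$ be this law after $\omega_j$ is flipped. Then $2|\partial_j\psi(\omega)|=|\Cov_\nu(\varphi,r_j)|$. Writing $\Cov_\nu(r)$ for the covariance matrix of the densities $(r_j)_{j\in\Lambda^c}$, we get
\begin{equation}\label{eq:gram}
\sum\nolimits_{j\in\Lambda^c}(\partial_j\psi(\omega))^2\le\tfrac14\|\Cov_\nu(r)\|\cdot\Var(\varphi\mid\sigma_{\Lambda^c}=\omega)\enspace.
\end{equation}

Reveal the spins of $H$ in a fixed order. This writes $r_j=\prod_{u\in H}(1+\zeta_{uj})$, where $1+\zeta_{uj}$ is the ratio of the probabilities of $\sigma_u$, given the earlier spins, under the two laws. Under $\nu$, each $\zeta_{uj}$ has mean zero given the earlier spins.

Let $F=\Gamma_{H,\Lambda^c}$, so that $\|F\|\le0.01$. Once the earlier spins and those in $\Lambda^c\setminus\{j\}$ are fixed, the remaining spins form an Ising model on a subgraph of $\G_\Lambda$. Hence $|\zeta_{uj}|\le5F_{uj}$ by Fact \ref{fact:saw}(b). So the conditional mean of $(1+\zeta_{uj})(1+\zeta_{uk})$ is within $25F_{uj}F_{uk}$ of $1$. Integrating out the spins from last to first gives
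\[
|\Cov_\nu(r_j,r_k)|\le\exp\big(25(F^{\mathsf T}F)_{jk}\big)-1\le50\,(F^{\mathsf T}F)_{jk}\enspace.
\]
Thus $\|\Cov_\nu(r)\|\le50\|F\|^2$. Since $\psi$ depends only on $\sigma_{\Lambda^c}$, the hypotheses and \eqref{eq:gram} give
\[
\Var_S\psi\le K\sum\nolimits_{j\in\Lambda^c}\E[(\partial_j\psi)^2]\le13K\|F\|^2\Var_\Lambda\varphi\le\tfrac14\Var_\Lambda\varphi\enspace.
\]
This proves the lemma. \hfill$\Box$

\section{Remaining Proofs}\label{sec:remaining}

The complete graph on $V$ contains $\binom nkk^{k-2}\le(en)^k$ trees with $k$ vertices.

\subsection{Proof of Lemma \ref{lem:typical}}
Part (a) fails with probability at most
\[
\sum_{k\le k_0}\binom nk\binom{\binom k2}{k+1}\Big(\frac dn\Big)^{k+1}\le\frac1n\sum_{k\le k_0}k\,(e^2d)^{k+1}=o(1)\enspace.
\]

For (b), let $\lambda=d^{3/4}$ and $b=1/4+2\delta$. By \eqref{eq:betac} and the Gaussian tail bound,
\begin{equation}\label{eq:mgf}
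\E\,e^{2\lambda\phi(\beta\gamma)}\le e^{2\lambda\delta/d}(1-4\lambda\beta^2)^{-1/2}+2e^{2\lambda-\delta^2d}\le1+2\lambda b/d\le2\enspace.
\end{equation}
Fix a tree $T$ with $k$ vertices and a subset $W'$ of its vertices. Then $\sum_{u\in W'}\Theta(u)=\sum_ec_e\Ind\{e\in\G\}\phi(J_e)$, where $e$ ranges over all pairs and $c_e=|e\cap W'|\le2$. The terms are independent, and $\sum_ec_e\le n|W'|$. By \eqref{eq:mgf} and convexity, $\E\exp(\lambda c_e\Ind\{e\in\G\}\phi(J_e))\le1+c_e\lambda b/n$. We use this for the pairs outside $T$, and \eqref{eq:mgf} itself for the edges of $T$, to get
\[
\E\Big[\Ind\{T\subseteq\G\}\exp\Big(\lambda\sum\nolimits_{u\in W'}(\Theta(u)-b)\Big)\Big]\le(2d/n)^{k-1}\enspace.
\]
Heavy vertices satisfy $\Theta(u)-b\ge\delta\Theta(u)$. So if (b) fails for $W$, then for a spanning tree $T$ of $W$ and $W'=W\cap H$, the exponent above exceeds $\lambda\delta(k+\log n)/R^2$. By Markov's inequality and a union bound over $(T,W')$, this happens with probability at most
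\[
\sum\nolimits_{k\ge1}n\,(4ed)^k\exp\big(-d^{1/12}\delta\,(k+\log n)\big)=o(1)\enspace.
\]
This proves (b). \hfill$\Box$

\subsection{Proof of Lemma \ref{lem:shatter}}
We have $2\sqrt d\,|J_e|\le2|\gamma_e|$ and $\E e^{2|\gamma|}\le15$. Summing over the spanning trees of $W$, we see that the expectation of the sum is at most
\[
\sum_{1\le k\le n/d^2}d^{-2k}(en)^k\Big(\frac{15d}n\Big)^{k-1}\Big(1+\frac{15d}n\Big)^{k^2/2}\le n\sum_{k\ge1}\Big(\frac{30e}d\Big)^k\le n\enspace.
\]
The lemma follows from Markov's inequality. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{AJKPV} N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham and T.-D.~Vuong. Entropic independence I: Modified log-Sobolev inequalities for fractionally log-concave distributions and high-temperature Ising models. arXiv:2106.04105, 2021.

\bibitem{BBK} F.~Benaych-Georges, C.~Bordenave and A.~Knowles. Spectral radii of sparse random matrices. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(3):2141--2161, 2020. arXiv:1704.02945.

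\bibitem{BGGS} I.~Bez\'akov\'a, A.~Galanis, L.~A.~Goldberg and D.~\v{S}tefankovi\v{c}. Fast sampling via spectral independence beyond bounded-degree graphs. In {\em ICALP}, 2022.

\bibitem{BL} Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. {\em Combinatorica}, 26(5):495--519, 2006.

\bibitem{BLO} M.~Boban, A.~Li and S.~Oveis Gharan. Rank-1-perturbed trickledown theorems: Mixing time of Glauber dynamics for the Sherrington-Kirkpatrick model up to $\beta\le\frac12+\varepsilon$. arXiv:2609.13138, 2026.

\bibitem{BCDP} A.-S.~Boudou, P.~Caputo, P.~Dai Pra and G.~Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. {\em J. Funct. Anal.}, 232(1):222--258, 2006.

\bibitem{CFYZ} X.~Chen, W.~Feng, Y.~Yin and X.~Zhang. Optimal mixing time for the Ising model in the uniqueness regime. arXiv:2111.03034, 2021.

\bibitem{CE} Y.~Chen and R.~Eldan. Localization schemes: A framework for proving mixing bounds for Markov chains. In {\em FOCS}, 2022.

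\bibitem{CLV} Z.~Chen, K.~Liu and E.~Vigoda. Optimal mixing of Glauber dynamics: Entropy factorization via high-dimensional expansion. In {\em STOC}, 2021.

\bibitem{DFFV} M.~Dyer, A.~Flaxman, A.~Frieze and E.~Vigoda. Randomly coloring sparse random graphs with fewer colors than the maximum degree. {\em Random Structures \& Algorithms}, 29(4):450--465, 2006.

\bibitem{EZ24} C.~Efthymiou and K.~Zampetakis. On sampling diluted spin-glasses using Glauber dynamics. In {\em COLT}, 2024.

\bibitem{EZ26} C.~Efthymiou and K.~Zampetakis. On sampling diluted spin-glasses with unbounded interactions. arXiv:2603.22432, March 2026.

\bibitem{FM} Z.~Fan and A.~Montanari. How well do local algorithms solve semidefinite programs? In {\em STOC}, 2017.

\bibitem{GJMPPS} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and L.~Schiller. A simple proof of rapid mixing on random regular graphs beyond uniqueness. arXiv:2606.27545, 2026.

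\bibitem{HS} R.~Holley and D.~Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. {\em J. Stat. Phys.}, 46:1159--1194, 1987.

\bibitem{LMRW} K.~Liu, S.~Mohanty, A.~Rajaraman and D.~X.~Wu. Fast mixing in sparse random Ising models. In {\em FOCS}, 2024. arXiv:2405.06616.

\bibitem{Schiller} L.~Schiller. Glauber dynamics for antiferromagnetic spin systems on $G(n,d/n)$: Rapid mixing up to uniqueness for colorings and beyond uniqueness for Potts and hard-core. arXiv:2611.12444, 2026.

\bibitem{Wang} S.~Wang. Optimal mixing of Glauber dynamics for the Sherrington--Kirkpatrick model at $\beta<1/2$. arXiv:2608.22159, 2026.

\bibitem{Weitz} D.~Weitz. Counting independent sets up to the tree threshold. In {\em STOC}, 2006.

\end{thebibliography}

\appendix

\section{Some Standard Proofs}\label{app}

\subsection{Proof of Fact \ref{fact:block}}
Normalise $f$ so that $\nu=f\mu$ is a probability measure. We first use a Legendre transform, as in \cite{CE}, to show that the one-site marginals satisfy
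\begin{equation}\label{eq:EI}
\sum\nolimits_u\KL(\nu_u\|\mu_u)\le L\cdot\KL(\nu\|\mu)\enspace.
\end{equation}
For $m\in(-1,1)^V$, let $\Phi(m)=\sup_z\{\ip{z}{m}-\log\E_\mu e^{\ip{z}{\sigma}}\}$. The variational formula for entropy gives $\KL(\nu\|\mu)\ge\Phi(\E_\nu\sigma)$. The Hessian of $\Phi$ at $m$ is the inverse covariance matrix of the measure $\mu_{J,h+z}$ that has mean $m$. By \eqref{eq:SI}, $L\nabla^2\Phi(m)\succeq\diag(1/(1-m_u^2))$. The latter is the Hessian of the left side of \eqref{eq:EI}, as a function of $m=\E_\nu\sigma$. Both functions vanish at $\E_\mu\sigma$, together with their gradients, so \eqref{eq:EI} follows.

Sending fields to $\pm\infty$ shows that \eqref{eq:SI}, and hence \eqref{eq:EI}, still holds after conditioning on the spins outside any set $U$. By the chain rule, this gives $\sum_{u\in U}(\Ent_Uf-\Ent_{U\setminus\{u\}}f)\le L\Ent_Uf$. Let $e_k$ be the average of $\Ent_Uf$ over the sets of size $k$. Then $e_{k-1}\ge(1-L/k)e_k\ge\exp(-2L/k)\,e_k$ for $k>\ell$. Therefore $e_\ell\ge(\ell/n)^{2L}e_n$. \hfill$\Box$

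\subsection{Proof of Fact \ref{fact:mix}}
As in \cite{Wang}, a warm start removes the dependence on $h$. With probability at least $1-1/n$, every vertex is updated in the first $\lceil2n\log n\rceil$ steps. Condition on such a sequence of vertices. Let $q_u(s)$ be the largest conditional probability of $\sigma_u=s$ given the other spins. The smallest is at least $q_u(s)\exp(-4\sum_v|J_{uv}|)$. By considering the last update of each vertex, we see that the chain is at $x$ with probability at most $\prod_uq_u(x_u)\le e^{8n^2}\mu(x)$. So its density $f$ satisfies $\Ent f\le8n^2$.

Each further step replaces $f$ by $\frac1n\sum_u\E[f\mid\sigma_{V\setminus\{u\}}]$. By convexity, the new entropy is at most $\Ent f-\frac1n\sum_u\Ent_uf\le(1-\frac1{An})\Ent f$. After $O(An\log n)$ steps it is below $0.01$. Pinsker's inequality then bounds the total variation distance by $0.08+1/n\le1/(2e)$. \hfill$\Box$

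\subsection{Proof of Fact \ref{fact:saw}}
Let $\Gamma_G$ be the path matrix of a graph $G$. We show by induction on the number of vertices that every Ising model on $G$ satisfies
\begin{equation}\label{eq:influence}
\big|\E[\sigma_v\mid\sigma_u=1]-\E[\sigma_v\mid\sigma_u=-1]\big|\le2\,\Gamma_G(u,v)\enspace.
\end{equation}
This is clear if $u=v$. Otherwise the two conditional laws are Ising models on $G-u$, whose fields differ by $2J_{uw}$ at each neighbour $w$ of $u$. Change these fields one at a time. The change at $w$ alters $\Pr[\sigma_w=1]$ by at most $\tanh|J_{uw}|$, and does not alter the law given $\sigma_w$. By induction it alters $\E\sigma_v$ by at most $2\tanh|J_{uw}|\cdot\Gamma_{G-u}(w,v)$. Summing over $w$ proves \eqref{eq:influence}.

For a subgraph $G$ of $\G_\Lambda$ we have $\Gamma_G\le\Gamma$. So \eqref{eq:influence} gives $|\Cov(\sigma_u,\sigma_v)|\le\Gamma(u,v)\Var\sigma_u$, and (a) follows by symmetry.

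For (b), the marginal law of $(\sigma_u,\sigma_v)$ is a two-spin Ising model, whose coupling $\lambda$ does not depend on the field at $v$. Choose that field so that $\E[\sigma_v\mid\sigma_u]=\sigma_u\tanh\lambda$. Then \eqref{eq:influence} gives $\tanh|\lambda|\le\Gamma(u,v)$. For any field, flipping $\sigma_u$ changes the log-odds of $\sigma_v$ by $4|\lambda|$. So the factor in (b) lies between $e^{-4|\lambda|}$ and $e^{4|\lambda|}$, and
\[
e^{4|\lambda|}\le\Big(\frac{1+\Gamma(u,v)}{1-\Gamma(u,v)}\Big)^2\le1+5\Gamma(u,v)\enspace.
\]
This proves (b). \hfill$\Box$

\end{document}
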